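\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Short Proof of Posterior Contraction for the\\ Interaction Potential in McKean--Vlasov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nickl, Pavliotis and Ray proved that a truncated Gaussian series prior recovers the interaction potential $W$ of the periodic McKean--Vlasov equation from noisy point values of its solution, provided the initial density is positive and its Fourier coefficients decay at most polynomially. We give a short, self-contained proof of their theorem. For the inverse problem we evaluate the equation at time zero against a single test function. This gives H\"older stability on Sobolev balls, with no restriction to band-limited potentials. The posterior is bounded directly, using one partition of the parameter space into boxes. The resulting rate is a negative power of the sample size, and is faster than the original rate, for all admissible parameters.
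\end{abstract}

\section{Introduction}

Let $\phi$ be a probability density on the torus $\T^d=\R^d/\Z^d$ and let $W:\T^d\to\R$ be an interaction potential. The \emph{McKean--Vlasov equation}
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,(\nabla W*\rho)\big),\qquad \rho(0,\cdot)=\phi,
\end{equation}
governs the mean field limit of diffusing particles that start with density $\phi$ and interact in pairs through $W$; see \cite{Sz}. We regard $\phi$ as known and write $\rho_W$ for the solution. The task is to recover $W$ from the data
\begin{equation}\label{model}
Y_i=\rho_W(t_i,X_i)+\eps_i,\qquad i=1,\dots,N,
\end{equation}
where the design points $(t_i,X_i)$ are uniform on $\mX=[0,T]\times\T^d$, the $\eps_i$ are standard normal, and all these variables are independent.

Much of the statistical literature on such systems assumes that particle trajectories are observed; see \cite{DH,ABPPZ,MO}. The regression model \eqref{model} was analysed by Nickl, Pavliotis and Ray \cite{NPR}. Their main result \cite[Theorem 3]{NPR} gives an explicit rate at which the posterior distribution and its mean approach a Sobolev-regular true potential $W_0$. Its identifiability hypotheses concern $\phi$ alone: it should be positive, with a polynomial lower bound on its Fourier coefficients.

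Following \cite{MNP,N}, the proof in \cite{NPR} combines a contraction rate for $\rho_W$ with a stability estimate for the map $W\mapsto\rho_W$. The first part uses a relative entropy inequality for Fokker--Planck equations and the general contraction theorem for Gaussian priors in \cite{N}. The second part approximates \eqref{pde} by a sequence of linear equations, bounds their solutions from below by a stochastic representation, inverts a time-dependent elliptic operator and passes to the limit by compactness. It then deconvolves finitely many frequencies on a shrinking time interval. Castre and Nickl \cite{CN} have since given another approach to some of these analytical estimates, through the implicit function theorem and pseudo-linearisation. They take the regularity of $\rho_W$ from \cite{NPR} and earlier work.

We keep the division into two parts but need none of these tools. Put $u=\rho_W-\rho_{W_0}$ and $\psi=(W-W_0)*\phi$. Both solutions equal $\phi$ at time zero, so $\partial_tu(0)=\nabla\cdot(\phi\nabla\psi)$. The real function $F(t)=\int u(t)\psi$ therefore satisfies
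\begin{equation}\label{key}
F'(0)=-\int_{\T^d}\phi\,|\nabla\psi|^2 .
\end{equation}
The right side involves only the potentials and $\phi$, so the hypotheses on $\phi$ apply as they stand and need not be propagated in time. The left side is small when $u$ is small in $L^2$, by interpolation in one real variable. On Sobolev balls this yields
\[
\|W-W_0\|_{L^2}\lesssim\|\rho_W-\rho_{W_0}\|_{L^2(\mX)}^{\kappa}
\]
for an explicit $\kappa>0$. The regularity of $\rho_W$ required here and the Lipschitz continuity of $W\mapsto\rho_W$ both follow from two elementary inequalities for Fourier series, applied to the nonlinear equation itself. For the statistical part, the prior is a standard Gaussian vector in suitable coordinates. A lower bound for the mass of a box then serves as both the small ball estimate and the entropy estimate.

The use of short times and of the ellipticity of $\nabla\cdot(\rho\nabla\,\cdot\,)$ comes from \cite{NPR}, and \eqref{key} is the limiting case of that idea. Reading off a coefficient at the initial time, given a nondegenerate initial state, is a classical device in inverse problems; see \cite{BK}. Our inductions for regularity follow the pattern of \cite{CJLW,NPR}, except that we continue into Sobolev spaces of negative order. Trilinear bounds for the interaction term are also used in \cite{CN}. We bound the posterior denominator as in \cite{GGV}, and we avoid tests by summing square roots of integrated likelihoods, as in \cite{W,WLP}. No result of these papers is assumed below.

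\section{Main results}

\subsection{Notation}

For $k\in\Z^d$ let $\hat v(k)=\int_{\T^d}v(x)e^{-2\pi ik\cdot x}dx$ and $\jb k=(1+|k|^2)^{1/2}$. For $r\in\R$, the Sobolev space $H^r=H^r(\T^d)$ is normed by $\|v\|_{H^r}^2=\sum_k\jb k^{2r}|\hat v(k)|^2$. The norm of $L^2(\mX)$ is taken with respect to the uniform probability measure $\lambda$. Let $(e_k)_{k\ne0}$ be the real trigonometric basis of the functions of mean zero, in which the pair $\{k,-k\}$ indexes $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$. We set $E_K=\operatorname{span}\{e_k:0<|k|\le K\}$. Constants implied by $\lesssim$ and $\simeq$ never depend on $N$.

Throughout, $\phi$ is a probability density and
\begin{equation}\label{standing}
\phi\in H^\beta\ \text{ for an integer }\beta\ge d+3,\qquad s:=\alpha+1\ \text{ with }\alpha>1+d/2 .
\end{equation}
In particular, $H^s$ embeds continuously in $C^2(\T^d)$. For $W\in C^2(\T^d)$, we take $\rho_W$ to be the unique weak solution of \eqref{pde} in $C([0,T],L^2)$ whose values are probability densities. It coincides with the classical solution of \cite{CGPS} used in \cite{NPR}; see Remark \ref{exist} for existence and uniqueness.

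\subsection{The prior, and contraction for the particle densities}

We use the prior $\Pi=\Pi_N$ of \cite[Theorem 3]{NPR}, which is the law on $E_{K_N}$ of
\begin{equation}\label{prior}
W=\frac1{\sqrt N\delta_N}\sum_{0<|k|\le K_N}\jb k^{-s}g_ke_k,\qquad
\delta_N=N^{-\frac{s+\beta}{2s+2\beta+d}},\qquad K_N\simeq N^{\frac1{2s+2\beta+d}},
\end{equation}
with independent standard normal $g_k$. Given $D_N=(t_i,X_i,Y_i)_{i=1}^N$, the posterior is
\[
d\Pi(W|D_N)\propto e^{\ell_N(W)}d\Pi(W),\qquad \ell_N(W)=-\frac12\sum_{i=1}^N\big(Y_i-\rho_W(t_i,X_i)\big)^2,
\]
and $\bar W_N$ denotes its mean. The symbols $\E$, $O_P$ and $\to^P$ refer to the law of the data \eqref{model} under a fixed potential $W_0$.

\begin{theorem}\label{forward}
Assume \eqref{standing}, let $W_0\in H^s$ have mean zero, and let $\Pi$ be the prior \eqref{prior}. There are constants $M,L$ such that the sets
\[
G_N=\big\{W\in E_{K_N}:\ \|W\|_{H^s}\le M,\ \|\rho_W-\rho_{W_0}\|_{L^2(\mX)}\le L\delta_N\big\}
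\]
satisfy
\[
\int_{G_N^c}\big(1+\|W\|_{H^s}\big)\,d\Pi(W|D_N)=O_P\big(e^{-N\delta_N^2}\big).
\]
\end{theorem}

The rate $\delta_N$ is that of \cite[Theorem 1]{NPR}. The bound in $H^s$ will allow us to deconvolve by interpolation, and the weight in the integral will take care of the posterior mean.

\subsection{Recovery of the potential}

The identifiability hypotheses of \cite{NPR} are that, for some $\phi_{\min},c>0$ and $\zeta>\beta+d/2$,
\begin{equation}\label{decon}
\phi\ge\phi_{\min}\ \text{ on }\T^d,\qquad |\hat\phi(k)|\ge c|k|^{-\zeta}\ \text{ for all }k\ne0 .
\end{equation}
Define the exponents
\begin{equation}\label{kappa}
\gamma=1-\frac3{2\beta+1},\qquad \kappa=\frac{\gamma s}{s+(2-\gamma)(\zeta-1)}\in(0,1).
\end{equation}

\begin{theorem}\label{stab}
Assume \eqref{standing} and \eqref{decon}. For every $M>0$ there is a constant $C$ such that all $W,W_0$ of mean zero and $H^s$-norm at most $M$ satisfy
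\[
\|W-W_0\|_{L^2}\le C\,\|\rho_W-\rho_{W_0}\|_{L^2(\mX)}^{\kappa}.
\]
\end{theorem}

Together, the two theorems give the main result.

\begin{theorem}\label{main}
Assume \eqref{standing} and \eqref{decon}, let $W_0\in H^{\alpha+1}$ have mean zero, and let $\Pi$ be the prior \eqref{prior}. Then, for $L$ large enough and $N\to\infty$,
\[
\Pi\big(\|W-W_0\|_{L^2}\ge L\delta_N^\kappa\,\big|\,D_N\big)\to^P0
\qquad\text{and}\qquad
\|\bar W_N-W_0\|_{L^2}=O_P(\delta_N^\kappa).
\]
Moreover $\delta_N^\kappa=o(N^{-\theta})$, where
\begin{equation}\label{theta}
N^{-\theta}\simeq K_N^{3\zeta/2}\delta_N^{(\beta-2)/\beta},\qquad
\theta=\frac{(\alpha+1+\beta)(\beta-2)/\beta-3\zeta/2}{2(\alpha+1)+2\beta+d}.
\end{equation}
In particular, both conclusions hold with the rate \eqref{theta} in place of $\delta_N^\kappa$.
\end{theorem}

The last sentence, for even $\beta$, is \cite[Theorem 3]{NPR}. The exponent $\theta$ is positive only if $\alpha$ is large enough in terms of $\beta$ and $\zeta$, whereas $\kappa$ is always positive. We do not claim that $\delta_N^\kappa$ is the optimal rate.

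\begin{example}
Let $d=1$ and $\phi(x)=1+\frac12\sum_{k\ge1}k^{-5}\cos(2\pi kx)$, so that we may take $\beta=4$ and $\zeta=5$. For $\alpha=2$ the exponent $\theta$ is negative, while Theorem \ref{main} gives consistency at the rate $\delta_N^\kappa=N^{-14/125}$.
\end{example}

\section{Proofs}

The bounds on $\rho_W$ used in Sections \ref{s:forward} and \ref{s:stab} are collected in Theorem \ref{reg}, which is proved independently in Section \ref{s:reg}. That theorem shows in particular that, on each ball of $H^s$, the functions $\rho_W$ are uniformly bounded and $W\mapsto\rho_W$ is Lipschitz from $H^{-\beta}$ to $L^2(\mX)$. Interpolating between its two bounds also shows that $\rho_W(t,x)$ is jointly continuous in $(W,t,x)$, so no measurability issues arise.

\subsection{Proof of Theorem \ref{forward}: contraction for the densities}\label{s:forward}

Write $K=K_N$, $n=N\delta_N^2$ and $m=\dim E_K$. By \eqref{prior},
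\[
m\simeq K^d\simeq n\to\infty,\qquad \delta_N\simeq K^{-s-\beta}.
\]
Put $f_W=\rho_W-\rho_{W_0}$, $y_W=(f_W(t_i,X_i))_{i\le N}$ and $\eps=(\eps_i)_{i\le N}$. The posterior is proportional to $e^{\Lambda}d\Pi$, where
\[
\Lambda(W)=\ell_N(W)-\ell_N(W_0)=\eps\cdot y_W-\tfrac12|y_W|^2,\qquad \E e^{\Lambda(W)}=1 .
\]
In this proof $N$ is large, and constants $C$ do not depend on $N$, $M$ or $L$.

\smallskip
\emph{Step 1: A partition into boxes.}
Identify $W\in E_K$ with $g\in\R^m$ through \eqref{prior}. Then $\Pi$ is the standard Gaussian law and $|g|^2=n\|W\|_{H^s}^2$. Tile $\R^m$ by half-open boxes whose side in direction $k$ has length $(|k|/K)^{s+\beta}\le1$. If $V$ and $W$ lie in the same box, then
\begin{equation}\label{diam}
\|W-V\|_{H^s}^2\le\frac mn\le C,\qquad \|W-V\|_{H^{-\beta}}^2\le\frac mnK^{-2(s+\beta)}\le C\delta_N^2 .
\end{equation}
Each box has volume at least $e^{-Cn}$, because
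\[
\sum_{0<|k|\le K}\log\frac K{|k|}=\int_1^K\#\{k:0<|k|\le r\}\,\frac{dr}r\le CK^d .
\]
On the box containing $g$, the Gaussian density is at least $(2\pi)^{-m/2}e^{-|g|^2-m}$. Hence
\begin{equation}\label{mass}
\Pi(Q)\ge\exp\big(-(\|W\|_{H^s}^2+C)n\big)\qquad\text{for every box $Q$ and every }W\in Q .
\end{equation}
Since the masses sum to one, at most $e^{(M^2+C)n}$ boxes meet the ball $\{\|W\|_{H^s}\le M\}$.

\smallskip
\emph{Step 2: The denominator.}
The projection of $W_0$ onto $E_K$ has $H^s$-norm at most $\|W_0\|_{H^s}$ and is within $K^{-s-\beta}\|W_0\|_{H^s}$ of $W_0$ in $H^{-\beta}$. Let $Q_0$ be the box containing it. For $W\in Q_0$, \eqref{diam} and Theorem \ref{reg} give $\|f_W\|_\infty\le C$ and $\|f_W\|_{L^2(\mX)}\le C\delta_N$. Therefore
\[
\E\Lambda(W)=-\frac N2\int f_W^2\,d\lambda\ge-Cn,\qquad
\operatorname{Var}\Lambda(W)\le N\int\big(f_W^2+\tfrac14f_W^4\big)d\lambda\le Cn .
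\]
The average $\bar\Lambda=\Pi(Q_0)^{-1}\int_{Q_0}\Lambda\,d\Pi$ obeys the same two bounds. By Jensen's and Chebyshev's inequalities and \eqref{mass}, there is a constant $C_0$ such that, with probability tending to one,
\begin{equation}\label{denom}
\int e^\Lambda d\Pi\ge\Pi(Q_0)e^{\bar\Lambda}\ge e^{-C_0n}.
\end{equation}

\smallskip
\emph{Step 3: Potentials of large norm.}
If $\|W\|_{H^s}>M\ge1$ and $n\ge8$, then $1+\|W\|_{H^s}\le e^{|g|^2/8}\le e^{|g|^2/4-nM^2/8}$. As $\int e^{|g|^2/4}d\Pi=2^{m/2}$, we can fix $M$ so large that
\begin{equation}\label{tail}
\E\int_{\|W\|_{H^s}>M}\big(1+\|W\|_{H^s}\big)e^{\Lambda}d\Pi\le2^{m/2}e^{-nM^2/8}\le e^{-(C_0+1)n}.
\end{equation}

\smallskip
\emph{Step 4: Potentials that fit badly.}
For a box $Q$, let
\[
A_Q=\big\{W\in Q:\ \|W\|_{H^s}\le M,\ \|f_W\|_{L^2(\mX)}>L\delta_N\big\},\qquad I_Q=\int_{A_Q}e^\Lambda d\Pi .
\]
Suppose that $A_Q$ is not empty, and fix $V\in A_Q$. Write $\E_\eps$ for expectation over the noise, with the design fixed. By Cauchy--Schwarz and the formula $\E_\eps e^{\eps\cdot y}=e^{|y|^2/2}$,
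\begin{equation}\label{cs}
\big(\E_\eps\sqrt{I_Q}\big)^2\le\E_\eps\big[e^{\eps\cdot y_V/2}\big]\,\E_\eps\big[e^{-\eps\cdot y_V/2}I_Q\big]
=\int_{A_Q}e^{(|y_W-y_V|^2-|y_W|^2)/4}\,d\Pi(W).
\end{equation}
The last integrand has expectation $(\int e^{a-b}d\lambda)^N$, where $a=(f_W-f_V)^2/4$ and $b=f_W^2/4$. By Theorem \ref{reg} and \eqref{diam}, there is $R=R(M)$ such that $0\le a,b\le R$ and $\int a\,d\lambda\le R\delta_N^2$. Also $\int b\,d\lambda\ge L^2\delta_N^2/4$, and
\[
e^{a-b}\le e^{-b}+e^a-1\le1-e^{-R}b+e^Ra .
\]
Averaging \eqref{cs} over the design thus gives $(\E\sqrt{I_Q})^2\le\exp\big((Re^R-e^{-R}L^2/4)n\big)$. At most $e^{(M^2+C)n}$ boxes contribute, so for $L$ large enough
\begin{equation}\label{bad}
\E\Big(\sum_QI_Q\Big)^{1/2}\le\sum_Q\E\sqrt{I_Q}\le e^{-(C_0+1)n/2}.
\end{equation}

The set $G_N^c$ is the union of $\{\|W\|_{H^s}>M\}$ and the sets $A_Q$, and on the latter the weight is at most $1+M$. By \eqref{tail}, \eqref{bad} and Markov's inequality,
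\[
\int_{G_N^c}\big(1+\|W\|_{H^s}\big)e^\Lambda d\Pi=O_P\big(e^{-(C_0+1)n}\big).
\]
Dividing by \eqref{denom} finishes the proof.\qed

\subsection{Proof of Theorems \ref{stab} and \ref{main}: stability from the initial time}\label{s:stab}

We need a standard interpolation inequality of Landau--Kolmogorov type.

\begin{lemma}\label{LK}
With $\gamma$ as in \eqref{kappa}, every $F\in C^\beta([0,T])$ satisfies
\[
|F'(0)|\le C(\beta,T)\,\|F\|_{L^2(0,T)}^{\gamma}\|F\|_{C^\beta}^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Assume $F\neq0$, and let $P$ be its Taylor polynomial of degree $\beta-1$ at zero. All norms on polynomials of this degree are equivalent. By rescaling and Taylor's theorem, for $0<\tau\le T$,
\[
|F'(0)|=|P'(0)|\lesssim\tau^{-3/2}\|P\|_{L^2(0,\tau)}\le\tau^{-3/2}\big(\|F\|_{L^2(0,T)}+\tau^{\beta+1/2}\|F\|_{C^\beta}\big).
\]
Choose $\tau$ so that $(\tau/T)^{\beta+1/2}=\|F\|_{L^2(0,T)}/(\sqrt T\|F\|_{C^\beta})$, a number in $(0,1]$.
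\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $h=W-W_0$, which we may assume is not zero, and put
\[
u=\rho_W-\rho_{W_0},\qquad\psi=h*\phi,\qquad F(t)=\int_{\T^d}u(t,x)\psi(x)\,dx .
\]
Cauchy--Schwarz gives $\|F\|_{L^2(0,T)}\lesssim\|u\|_{L^2(\mX)}\|\psi\|_{H^1}$. By Theorem \ref{reg}, $u$ is bounded in $C^\beta([0,T],H^{-\beta})$, so
\[
\|F\|_{C^\beta}\lesssim\|\psi\|_{H^\beta}\le\|\phi\|_{H^\beta}\|h\|_{L^2}.
\]
The same theorem shows that both solutions lie in $C([0,T],H^\beta)\cap C^1([0,T],H^{\beta-2})$. Hence \eqref{pde} holds at $t=0$, and subtraction gives $\partial_tu(0)=\nabla\cdot(\phi\nabla\psi)$. This proves \eqref{key}. Since $\psi$ has mean zero, Lemma \ref{LK} yields
\[
\phi_{\min}\|\psi\|_{H^1}^2\le\int_{\T^d}\phi|\nabla\psi|^2=|F'(0)|\lesssim\big(\|u\|_{L^2(\mX)}\|\psi\|_{H^1}\big)^\gamma\|h\|_{L^2}^{1-\gamma},
\]
that is,
\begin{equation}\label{upper}
\|\psi\|_{H^1}^{2-\gamma}\lesssim\|u\|_{L^2(\mX)}^\gamma\|h\|_{L^2}^{1-\gamma}.
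\end{equation}
On the other hand, $c\|h\|_{H^{1-\zeta}}\le\|\psi\|_{H^1}$ by \eqref{decon}. H\"older's inequality for the Fourier coefficients and $\|h\|_{H^s}\le2M$ then give
\[
\|h\|_{L^2}^{1+(\zeta-1)/s}\le\|h\|_{H^{1-\zeta}}\|h\|_{H^s}^{(\zeta-1)/s}\lesssim\|\psi\|_{H^1}.
\]
Inserting this in \eqref{upper}, we obtain $\|h\|_{L^2}^{1+(2-\gamma)(\zeta-1)/s}\lesssim\|u\|_{L^2(\mX)}^\gamma$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{stab}, $\|W-W_0\|_{L^2}\le C\delta_N^\kappa$ on $G_N$. By Theorem \ref{forward}, $\Pi(G_N^c|D_N)\to^P0$. This gives the first conclusion. Since $\|W-W_0\|_{L^2}\lesssim1+\|W\|_{H^s}$ for all $W$, the same two theorems give
\[
\|\bar W_N-W_0\|_{L^2}\le\int\|W-W_0\|_{L^2}\,d\Pi(W|D_N)\le C\delta_N^\kappa+O_P\big(e^{-N\delta_N^2}\big)=O_P(\delta_N^\kappa).
\]
It remains to compare the rates. As $\beta\ge4$, we have $2-\gamma<3/2$ and $1-2/\beta<\gamma<1$. Using also $\zeta>\beta$, we find
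\[
\kappa>\frac{\gamma s}{s+3\zeta/2}=\gamma-\gamma\,\frac{3\zeta/2}{s+3\zeta/2}>1-\frac2\beta-\frac{3\zeta/2}{s+\beta}=:\kappa_0 .
\]
Finally, $\delta_N^{\kappa_0}=N^{-\theta}$ by \eqref{prior} and \eqref{theta}.
\end{proof}

\subsection{Regularity and continuity of the solution map}\label{s:reg}

\begin{theorem}\label{reg}
Let $\phi$ be as in \eqref{standing}, and let $\|W\|_{C^2},\|V\|_{C^2}\le M$. Then $\rho_W\in C^j([0,T],H^{\beta-2j})$ for $j=0,\dots,\beta$, and there is $C=C(d,\beta,T,M,\|\phi\|_{H^\beta})$ such that
\begin{gather}
\|\rho_W\|_{L^2([0,T],H^{\beta+1})}+\max_{0\le j\le\beta}\|\rho_W\|_{C^j([0,T],H^{\beta-2j})}\le C,\label{regb}\\
\sup_{0\le t\le T}\|\rho_W(t)-\rho_V(t)\|_{L^2}\le C\|W-V\|_{H^{-\beta}}.\label{lip}
\end{gather}
In particular, since $\beta>d/2$, the functions $\rho_W$ are uniformly bounded on $\mX$.
\end{theorem}

The proof rests on two lemmas. The first is the energy inequality for the heat equation. We prove it one Fourier mode at a time, so that no smoothness has to be known in advance.

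\begin{lemma}\label{energy}
Let $v$ and the vector field $J$ lie in $C([0,T],L^2)$ and satisfy $\partial_tv=\Delta v+\nabla\cdot J$ weakly. For $r\ge0$ and $t\le T$,
\[
\|v(t)\|_{H^r}^2+\int_0^t\|\nabla v\|_{H^r}^2\le\|v(0)\|_{H^r}^2+\int_0^t\|J\|_{H^r}^2 .
\]
If the right side is finite for $t=T$, then $v\in C([0,T],H^r)$.
\end{lemma}

\begin{proof}
With $\xi=2\pi k$, the $k$th Fourier coefficients solve $\hat v'=-|\xi|^2\hat v+i\xi\cdot\hat J$. Hence
\[
(|\hat v|^2)'+|\xi|^2|\hat v|^2\le|\hat J|^2 .
\]
Integrate in time, multiply by $\jb k^{2r}$ and sum over $k$. The same computation bounds $\sum_k\jb k^{2r}\sup_t|\hat v(t,k)|^2$, so continuity follows by dominated convergence.
\end{proof}

The second lemma concerns the interaction term $B_W(v,w)=v\,(\nabla W*w)$. For distributions we define it through its Fourier coefficients,
\[
\widehat{B_W(v,w)}(k)=\sum_{l\in\Z^d}2\pi il\,\hat W(l)\,\hat w(l)\,\hat v(k-l).
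\]

\begin{lemma}\label{product}
Let $a,p,q\in\R$ with $p+q\ge0$. Then
\[
\|B_W(v,w)\|_{H^{\min(p,q)}}\le C(p,q)\,\|W\|_{H^a}\|v\|_{H^p}\|w\|_{H^{q+1-a}},
\]
and the defining series converge absolutely when the three norms on the right are finite.
\end{lemma}

\begin{proof}
Put $r=\min(p,q)$, so that $\max(p,q)\ge|r|$. Peetre's inequality $\jb{x+y}^r\le2^{|r|/2}\jb x^r\jb y^{|r|}$ gives $\jb k^r\lesssim\jb{k-l}^p\jb l^q$. By Young's inequality for $\ell^2*\ell^1$, the left side is at most a constant times
\[
\|v\|_{H^p}\sum_l\jb l^{q+1}|\hat W(l)|\,|\hat w(l)| .
\]
Now apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Write $\rho=\rho_W$ and $J=B_W(\rho,\rho)$, so that $\partial_t\rho=\Delta\rho+\nabla\cdot J$.

\smallskip
\emph{Step 1: Regularity in space.}
We show that $\rho$ is bounded in $C([0,T],H^r)\cap L^2([0,T],H^{r+1})$ for $r=0,\dots,\beta$. Since $\rho(t)$ is a probability density, $\|J\|_{L^2}\le\|\nabla W\|_\infty\|\rho\|_{L^2}$. Lemma \ref{energy} and Gronwall's inequality settle the case $r=0$. Suppose that the claim holds for $r-1$. Lemma \ref{product} with $p=q=r$ and $a=2$ gives
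\[
\|J\|_{H^r}\lesssim\|\rho\|_{H^r}\|\rho\|_{H^{r-1}},
\]
and the right side is bounded in $L^2(0,T)$. Lemma \ref{energy} now gives the claim for $r$.

\smallskip
\emph{Step 2: Regularity in time.}
Let $0\le j<\beta$, and suppose that $\rho$ is bounded in $C^i([0,T],H^{\beta-2i})$ for all $i\le j$. By Lemma \ref{product} with $a=1$, the bilinear map
\[
B_W:H^{\beta-2i}\times H^{\beta-2i'}\to H^{\beta-2j}
\]
is bounded whenever $i,i'\le j$ and $i+i'\le j+1$. Indeed, the two exponents on the left then sum to at least $2(\beta-j-1)\ge0$. So the product rule can be applied $j$ times to $J=B_W(\rho,\rho)$, and $J$ is bounded in $C^j([0,T],H^{\beta-2j})$. By the equation, $\partial_t\rho$ is bounded in $C^j([0,T],H^{\beta-2j-2})$. Induction on $j$, starting from Step 1, proves \eqref{regb}.

\smallskip
\emph{Step 3: Dependence on the potential.}
The difference $u=\rho_W-\rho_V$ vanishes at time zero and solves
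\begin{equation}\label{diff}
\partial_tu=\Delta u+\nabla\cdot\tilde J,\qquad \tilde J=B_W(u,\rho_W)+B_W(\rho_V,u)+B_{W-V}(\rho_V,\rho_V).
\end{equation}
Apply Lemma \ref{product} with $p=q=0$, taking $a=1$ in the first two terms and $a=-\beta$ in the third. By Step 1,
\[
\|\tilde J\|_{L^2}\lesssim\|u\|_{L^2}+\|W-V\|_{H^{-\beta}}\|\rho_V\|_{H^{\beta+1}} .
\]
Lemma \ref{energy} and \eqref{regb} give $\|u(t)\|_{L^2}^2\lesssim\|W-V\|_{H^{-\beta}}^2+\int_0^t\|u\|_{L^2}^2$, and Gronwall's inequality yields \eqref{lip}.
\end{proof}

\begin{remark}[Well-posedness]\label{exist}
Uniqueness of $\rho_W$ is Step 3 with $V=W$. Existence is classical and also follows from the two lemmas. Map $v\in C([0,\tau],L^2)$ to the solution of the heat equation with source $\nabla\cdot B_W(v,v)$ and initial value $\phi$. For small $\tau=\tau(M,\|\phi\|_{L^2})$, this is a contraction of the ball of radius $2\|\phi\|_{L^2}$. Its fixed point $\rho$ has mass one and lies in $L^2([0,\tau],H^1)$. The drift $\nabla W*\rho$ is bounded, so testing with the negative part of $\rho$ and applying Gronwall's inequality shows that $\rho\ge0$. The $L^2$ bound of Step 1 then allows the solution to be continued up to time $T$.
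\end{remark}

\begin{remark}[The intermediate theorems of \cite{NPR}]
We have not used Theorems 1 and 2 of \cite{NPR}, but Theorem \ref{reg} shortens their proofs too. The first concerns general Gaussian priors. It is deduced in \cite{NPR} from \cite[Theorem 2.2.2]{N} and two properties of the equation, namely the uniform bound on $\rho_W$ and the Lipschitz bound, both of which Theorem \ref{reg} supplies.

The second is a stability estimate for $W\in E_K$. Put $u=\rho_W-\rho_{W_0}$, and let $t_0$ be at most a small multiple of $K^{-\zeta}$. By \eqref{regb}, $\|\rho_{W_0}(t)-\phi\|_\infty\lesssim t$. So for $t\le t_0$ and $0<|k|\le K$, the density $\rho_{W_0}(t)$ satisfies \eqref{decon} with $\phi_{\min}$ and $c$ halved. Pairing \eqref{diff}, for $V=W_0$, with $\psi_t=(W-W_0)*\rho_{W_0}(t)$ gives $\|\psi_t\|_{H^1}\lesssim\|\partial_tu(t)\|_{H^{-1}}+\|u(t)\|_{H^1}$. Divide by the Fourier coefficients of $\rho_{W_0}(t)$ for $|k|\le K$, use $W_0\in H^s$ for $|k|>K$, and average in time. The result is their estimate
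\[
\|W-W_0\|_{L^2}^2\lesssim K^{-2s}+t_0^{-1}K^{2\zeta}\int_0^{t_0}\big(\|\partial_tu\|_{H^{-1}}^2+\|u\|_{H^1}^2\big)\,dt .
\]
\end{remark}

\end{document}
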